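\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Pb}{\mathsf{P}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}

\title{On the total variation asymptotics for the Ewens sampling formula with a growing mutation parameter: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under the Ewens sampling formula with sample size $n$ and mutation parameter $\theta$, the counts of components of size at most $b$ are close to independent Poisson variables.
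Tsukuda obtained an asymptotic formula for the total variation error when $\theta$ grows with $n$, by complex analysis and a large deviation estimate.
In this paper, we derive the formula from a single telescoping identity in the Feller coupling, used twice.
The argument is elementary and self-contained.
It also gives the explicit remainder $21(b\theta^2/n)^2$, and so removes a factor $\log n$ from the condition on $b$.
\end{abstract}

\section{Introduction}
Let $C_j^n$ be the number of components of size $j$ in a random partition of a positive integer $n$, and write $\bC_b^n=(C_1^n,\ldots,C_b^n)$.
The partition obeys {\it the Ewens sampling formula} \citep{E} with parameter $\theta>0$ if
\begin{equation}
\Pb(\bC_n^n=\ba)=\frac{n!}{(\theta)_n}\prod_{j=1}^n\left(\frac{\theta}{j}\right)^{a_j}\frac{1}{a_j!}\,1\left\{\sum_{j=1}^n ja_j=n\right\} \label{ESF}
\end{equation}
for all vectors $\ba=(a_1,\ldots,a_n)$ of nonnegative integers, where $(\theta)_n=\theta(\theta+1)\cdots(\theta+n-1)$.
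In genetics, $C_j^n$ counts the alleles seen $j$ times in a sample and $\theta$ is the scaled mutation rate.
Other applications are surveyed by \citet{Cr}.

Let $Z_1,Z_2,\ldots$ be independent Poisson variables with $\E[Z_j]=\theta/j$, and put
\[
\bZ_b=(Z_1,\ldots,Z_b),\qquad T_{0b}=\sum_{j=1}^b jZ_j,\qquad d_b(n)=d_{TV}(\bC_b^n,\bZ_b).
\]
The leading term of $d_b(n)$ for fixed $\theta$ is due to \citet{AST}.
The main theorem of \citet[Theorem 5.8]{T} extends their formula to $\theta$ growing with $n$.
Our goal is a short proof of that theorem, under a weaker hypothesis and with an explicit remainder.

\subsection{Notations}
Let $\mathbb{Z}_+=\{0,1,2,\ldots\}$ and let $\be_j$ be the $j$-th unit vector.
The set of functions from $\mathbb{Z}_+^b$ to $[0,1]$ is denoted by $\mathcal{F}$, so that
\[
d_b(n)=\sup_{f\in\mathcal{F}}\left\{\E[f(\bC_b^n)]-\E[f(\bZ_b)]\right\}=\sup_{f\in\mathcal{F}}\left|\E[f(\bC_b^n)]-\E[f(\bZ_b)]\right|.
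\]
For $f\in\mathcal{F}$ and $j\le b$ we set $\Delta_jf(\ba)=f(\ba+\be_j)-f(\ba)$; thus $|\Delta_jf|\le1$.
An empty product equals 1, and $x^+=\max(x,0)$.
The symbols $o$, $O$ and $\sim$ have their usual meanings, and $\Rightarrow$ stands for weak convergence.

\subsection{Asymptotic settings}
In limit statements $n\to\infty$, and both $\theta$ and $b$ may depend on $n$.
We use the labels of \citet{T}: Case A is $n/\theta\to\infty$, Case C2 is $n^2/\theta\to c\in(0,\infty)$, and Case C3 is $n^2/\theta\to0$.
That paper takes $\theta$ nondecreasing in $n$, so its hypothesis that $\theta\ge1$ for some $n$ means that $\theta\ge1$ for all large $n$.
Only the latter property is needed here.

\subsection{Organization}
Section \ref{sec2} states the theorem to be proved and recalls the Feller coupling.
Section \ref{sec3} establishes the telescoping identity, and Section \ref{sec4} deduces the theorem.
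The Appendix verifies the two classical properties of the coupling that we use.

\section{Results in the literature}\label{sec2}
\subsection{Independent process approximations for $\bC_b^n$}
For fixed $\theta$, \citet{ABT} proved that $d_b(n)\to0$ exactly when $b=o(n)$.
They also gave explicit bounds, among them
\begin{equation}
d_b(n)\le\frac{b\theta(\theta+1)}{\theta+n}\qquad(\theta\ge1). \label{ABTb}
\end{equation}
\citet{B92} showed that adjusting the Poisson means reduces the error from order $b/n$ to order $(b/n)^2$.
As a special case of a theorem on logarithmic assemblies, \citet{AST} obtained
\begin{equation}
d_b(n)=\frac{|\theta-1|}{2n}\E[|T_{0b}-\theta b|]+o\left(\frac bn\right) \label{ASTf}
\end{equation}
for fixed $\theta$ and $b=o(n/\log n)$.
More general logarithmic structures are treated by \citet{ABT03}.

Theorem 5.8 of \citet{T} reads as follows.
In Case A, suppose that $\theta\ge1$ for all large $n$, that $\theta^2/n\to0$, and that
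\begin{equation}
b=o\left(\frac{n}{\theta^2\log n}\right). \label{Tass}
\end{equation}
Then
\begin{equation}
d_b(n)=\frac{\theta-1}{2n}\E[|T_{0b}-\theta b|]+o\left(\frac{b\theta^2}{n}\right), \label{T1}
\end{equation}
and if also $\theta\to\infty$, then
\begin{equation}
d_b(n)=o\left(\frac{b\theta^2}{n}\right). \label{T2}
\end{equation}

The original proof, the only one we know for growing $\theta$, follows \citet{AST} in expanding the likelihood ratio of $\bC_b^n$ to $\bZ_b$ pointwise.
It bounds the derivatives of a generating function through Bell polynomials and controls a remainder by Cauchy's inequality.
It also needs a uniform expansion of ratios of gamma functions, and a large deviation inequality to truncate $T_{0b}$.
By working with expectations of bounded functions we avoid all of these steps.
None of the results quoted in this subsection is used in our proofs.

\subsection{Auxiliary results}\label{sec22}
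Let $\xi_1,\xi_2,\ldots$ be independent Bernoulli variables with
\[
\Pb(\xi_i=1)=p_i=\frac{\theta}{\theta+i-1};
\]
in particular $\xi_1=1$.
A {\it $j$-spacing} in a binary word is a pair of ones separated by exactly $j-1$ zeros and nothing else.
Fix $b$, and record the numbers of $j$-spacings, $j=1,\ldots,b$, as the vector
\[
\bU_b^m\ \text{ for }\xi_1\cdots\xi_m,\qquad
\bC_b^m\ \text{ for }\xi_1\cdots\xi_m1,\qquad
\bC_b^\infty\ \text{ for }\xi_1\xi_2\cdots,
\]
with $\bC_b^0=\mathbf{0}$.
This is {\it the Feller coupling} \citep{F,ABT}; see also \citet{ABT16} and \citet{NP}.
It has the following two properties, the first of which justifies the notation.
\begin{itemize}
\item[(F1)] The spacing counts of $\xi_1\cdots\xi_n1$ have the law \eqref{ESF}.
\item[(F2)] The vector $\bC_b^\infty$ has the law of $\bZ_b$.
\end{itemize}
Both are exact identities in law for a given $\theta$, and both are proved in Lemma \ref{FC}.

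We also use two elementary facts about $\bZ_b$.
The Poisson mass function satisfies $ja_j\Pb(\bZ_b=\ba)=\theta\,\Pb(\bZ_b=\ba-\be_j)$.
Hence $\E[jZ_jf(\bZ_b)]=\theta\,\E[f(\bZ_b+\be_j)]$, which is the identity underlying the method of \citet{Ch}.
Summing over $j$ gives
\begin{equation}
\theta\sum_{j=1}^b\E[\Delta_jf(\bZ_b)]=\E[(T_{0b}-\theta b)f(\bZ_b)]\qquad(f\in\mathcal{F}). \label{PI}
\end{equation}
Next, $T_{0b}$ has mean $\theta b$ and variance $\theta b(b+1)/2\le\theta b^2$, so
\begin{equation}
2\,\E[(\theta b-T_{0b})^+]=\E[|T_{0b}-\theta b|]\le b\sqrt\theta. \label{MAD}
\end{equation}

\section{Preliminary results}\label{sec3}
Let $A_m$ be the length of the last spacing of $\xi_1\cdots\xi_m1$.
For $1\le j\le m$, the event $\{A_m=j\}$ says that $\xi_{m-j+1}=1$ and $\xi_{m-j+2}=\cdots=\xi_m=0$.
This description gives the following property.
\begin{itemize}
\item[(R)] The event $\{A_m=j\}$ is independent of $\xi_1,\ldots,\xi_{m-j}$.
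On this event $\xi_1\cdots\xi_m$ has the same spacings as $\xi_1\cdots\xi_{m-j}1$, and $\xi_1\cdots\xi_m1$ has these and one further $j$-spacing.
\end{itemize}
Its probability is
\begin{equation}
\Pb(A_m=j)=\frac{\theta}{\theta+m-j}\prod_{i=m-j+1}^{m-1}\frac{i}{\theta+i}=p_mr_{m,j},
\quad\text{where}\quad
r_{m,j}=\prod_{i=m-j+1}^{m-1}\frac{i}{\theta+i-1}. \label{r}
\end{equation}

The next lemma is the only one needed.

\begin{lem}\label{key}
Let $\theta>0$, $n\ge b$ and $f\in\mathcal{F}$.
For $m\ge b$ define
\[
L_m=\sum_{j=1}^b r_{m,j}\,\E[\Delta_jf(\bC_b^{m-j})].
\]
Then
\begin{equation}
\E[f(\bC_b^n)]-\E[f(\bZ_b)]=p_nL_n-\sum_{m=n}^\infty p_mp_{m+1}L_m. \label{id}
\end{equation}
Consequently, for every real $\lambda$,
\begin{equation}
\left|\E[f(\bC_b^n)]-\E[f(\bZ_b)]-(1-\theta)p_n\lambda\right|\le(1+\theta)p_n\sup_{m\ge n}|L_m-\lambda|. \label{ineq}
\end{equation}
\end{lem}

\begin{proof}
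We have $\bC_b^m=\bU_b^m$ unless $A_m\le b$.
Splitting according to the value of $A_m$, we get from (R) and \eqref{r} that
\begin{equation}
\E[f(\bC_b^m)]-\E[f(\bU_b^m)]=p_mL_m. \label{s1}
\end{equation}
The vector $\bU_b^{m+1}$ equals $\bC_b^m$ if $\xi_{m+1}=1$, and equals $\bU_b^m$ otherwise.
Since $\xi_{m+1}$ is independent of $(\bC_b^m,\bU_b^m)$,
\begin{equation}
\E[f(\bU_b^{m+1})]-\E[f(\bU_b^m)]=p_{m+1}p_mL_m. \label{s2}
\end{equation}
As $m\to\infty$, the integer vectors $\bU_b^m$ increase to $\bC_b^\infty$, so $\E[f(\bU_b^m)]\to\E[f(\bZ_b)]$ by (F2) and bounded convergence.
Summing \eqref{s2} over $m\ge n$ and subtracting the sum from \eqref{s1} with $m=n$ gives \eqref{id}.

Finally, $p_mp_{m+1}=\theta(p_m-p_{m+1})$, so $\sum_{m\ge n}p_mp_{m+1}=\theta p_n$.
Writing $L_m=\lambda+(L_m-\lambda)$ in \eqref{id} gives \eqref{ineq}.
\end{proof}

\section{Independent process approximation of component counts}\label{sec4}
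\subsection{Case A}
We apply \eqref{ineq} twice.
The first application shows that $\bC_b^{m-j}$ is close in law to $\bZ_b$.
This makes $L_m$ nearly constant, and the second application then gives the leading term.

\begin{thm}\label{main}
For all $\theta\ge1$ and all integers $n,b$ with $1\le b\le n/2$,
\[
\left|d_b(n)-\frac{\theta-1}{2n}\E[|T_{0b}-\theta b|]\right|\le21\left(\frac{b\theta^2}{n}\right)^2.
\]
\end{thm}

\begin{proof}
Since $\theta\ge1$, we have $(1+\theta)p_k\le2\theta^2/k$ for all $k$, and every factor of $r_{m,j}$ lies in $(0,1]$.
In particular $|L_m|\le b$ for every $f\in\mathcal{F}$, and \eqref{ineq} with $\lambda=0$ gives
\begin{equation}
d_b(k)\le\frac{2b\theta^2}{k}\qquad(k\ge b). \label{first}
\end{equation}

Now fix $f\in\mathcal{F}$ and take $\lambda=\sum_{j=1}^b\E[\Delta_jf(\bZ_b)]$.
Let $m\ge n$ and $j\le b$, so that $m-j\ge n/2\ge b$.
The inequality $1-\prod x_i\le\sum(1-x_i)$, valid for $x_i\in[0,1]$, gives
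\[
0\le1-r_{m,j}\le\sum_{i=m-j+1}^{m-1}\frac{\theta-1}{\theta+i-1}\le\frac{2b\theta}{n}.
\]
As $\Delta_jf$ is a difference of two members of $\mathcal{F}$, \eqref{first} gives
\[
\left|\E[\Delta_jf(\bC_b^{m-j})]-\E[\Delta_jf(\bZ_b)]\right|\le2d_b(m-j)\le\frac{8b\theta^2}{n}.
\]
Using $|\Delta_jf|\le1$ and summing these two errors over $j\le b$, we find $|L_m-\lambda|\le10b^2\theta^2/n$.
We insert this in \eqref{ineq} and evaluate $\lambda$ by \eqref{PI}, obtaining
\begin{equation}
\left|\E[f(\bC_b^n)]-\E[f(\bZ_b)]-\frac{\theta-1}{n+\theta-1}\E[(\theta b-T_{0b})f(\bZ_b)]\right|\le20\left(\frac{b\theta^2}{n}\right)^2. \label{second}
\end{equation}

The supremum of $\E[(\theta b-T_{0b})f(\bZ_b)]$ over $f\in\mathcal{F}$ is $\E[(\theta b-T_{0b})^+]$, attained when $f(\bZ_b)=1\{T_{0b}<\theta b\}$.
Since \eqref{second} is uniform in $f$, taking suprema and using \eqref{MAD} yields
\[
\left|d_b(n)-\frac{\theta-1}{2(n+\theta-1)}\E[|T_{0b}-\theta b|]\right|\le20\left(\frac{b\theta^2}{n}\right)^2.
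\]
By \eqref{MAD} again, replacing $n+\theta-1$ with $n$ costs at most $(\theta-1)^2b\sqrt\theta/(2n^2)\le(b\theta^2/n)^2$.
\end{proof}

Tsukuda's theorem follows at once, with the logarithm in \eqref{Tass} removed.

\begin{cor}\label{cor}
Suppose that $\theta\ge1$ for all large $n$ and that $b=o(n/\theta^2)$.
Then \eqref{T1} holds.
If also $\theta\to\infty$, then \eqref{T2} holds.
\end{cor}

\begin{proof}
Since $b\theta^2/n\to0$, Theorem \ref{main} applies for large $n$, and its bound is $o(b\theta^2/n)$.
This is \eqref{T1}.
By \eqref{MAD}, the first term on the right of \eqref{T1} is at most $b\theta^{3/2}/(2n)$, which is $o(b\theta^2/n)$ when $\theta\to\infty$.
\end{proof}

\begin{rem}
The bound \eqref{first} is a weaker form of \eqref{ABTb}, which \citet{ABT} derived from the same coupling by estimating the discrepancy between $\bC_b^n$ and $\bC_b^\infty$.
What we add is to keep the signs of the two contributions in \eqref{id}, so that the factor $1-\theta$ appears in place of $1+\theta$.
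Feeding a first approximation back into its own error term is a familiar device in Poisson expansions; see \citet{B87}.
In view of \citet{B92}, we claim no novelty for a remainder of order $(b/n)^2$ when $\theta$ is fixed.
\end{rem}

\begin{rem}
The same two steps cover $0<\theta<1$.
In that case $(1+\theta)p_k\le2/k$, and \eqref{r} gives $1\le r_{m,j}\le p_{m-b+1}/p_m\le1+2b/m$ for $j\le b\le m/2$.
The first step gives $d_b(k)\le4b/k$ for $k\ge2b$.
For $m\ge n\ge4b$ the second gives $|L_m-\lambda|\le18b^2/n$, and hence
\[
\left|d_b(n)-\frac{1-\theta}{2n}\E[|T_{0b}-\theta b|]\right|\le37\left(\frac bn\right)^2.
\]
Together with Theorem \ref{main}, this recovers \eqref{ASTf} for every fixed $\theta>0$ and all $b=o(n)$.
\end{rem}

\subsection{Cases C2 and C3}
The one other result stated as a theorem by \citet[Theorem 5.13]{T} concerns very large $\theta$.
For completeness we note that it can be read off from \eqref{ESF}.
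The case $k=0$ of the calculation below appears in a remark of that paper.

\begin{prop}
Suppose that $n^2/\theta\to c\in[0,\infty)$.
Let $P$ be a Poisson variable with mean $c/2$, so that $P=0$ if $c=0$.
Then
\[
\left(C_1^n-n,\ C_2^n,\ \sum_{j=3}^nC_j^n\right)\Rightarrow(-2P,P,0).
\]
\end{prop}

\begin{proof}
We have
\[
\log\frac{(\theta)_n}{\theta^n}=\sum_{i=0}^{n-1}\log\left(1+\frac i\theta\right)=\frac{n(n-1)}{2\theta}+O\left(\frac{n^3}{\theta^2}\right)\to\frac c2.
\]
Hence, for each fixed $k\in\mathbb{Z}_+$,
\[
\Pb\bigl(\bC_n^n=(n-2k,k,0,\ldots,0)\bigr)=\frac{\theta^n}{(\theta)_n}\,\frac{n!}{(n-2k)!\,(2\theta)^k\,k!}\to e^{-c/2}\frac{(c/2)^k}{k!}.
\]
These limits sum to 1, which proves the assertion.
\end{proof}

\appendix
\section{Appendix. An auxiliary lemma}
The following lemma is due to \citet{ABT}.
The proof included here uses only (R) and \eqref{r}, both of which came directly from the definition of $A_m$.

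\begin{lem}\label{FC}
For every $\theta>0$ and every positive integer $b$, (F1) and (F2) hold.
\end{lem}

\begin{proof}
Let $\pi_m$ be the mass function \eqref{ESF} with $n=m$, viewed on sequences $\ba$ by appending zeros.
It vanishes on sequences with a negative entry, and $\pi_0$ is the unit mass at $\mathbf{0}$.
By \eqref{r},
\[
m\,\Pb(A_m=j)=\theta\,\frac{m!}{(\theta)_m}\,\frac{(\theta)_{m-j}}{(m-j)!},
\]
so \eqref{ESF} gives
\begin{equation}
ja_j\,\pi_m(\ba)=m\,\Pb(A_m=j)\,\pi_{m-j}(\ba-\be_j)\qquad(1\le j\le m). \label{rec}
\end{equation}
Summing over $j$ and dividing by $m$, we get $\pi_m(\ba)=\sum_{j=1}^m\Pb(A_m=j)\,\pi_{m-j}(\ba-\be_j)$.
By (R), the law of the spacing counts of $\xi_1\cdots\xi_m1$ satisfies the same recursion, with the same value at $m=0$.
Thus (F1) follows by induction.

For (F2), keep $\theta$ and $b$ fixed and let $m\to\infty$.
By \eqref{r}, $m\,\Pb(A_m=j)\to\theta$ for each $j$.
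The sum of the coordinates of $\bC_b^\infty$ therefore has finite mean $\sum_{m\ge1}p_{m+1}\Pb(A_m\le b)$.
So $\bC_b^\infty$ is almost surely finite, and
\[
\Pb(\bC_b^m\ne\bC_b^\infty)\le\Pb(A_m\le b)+\Pb(\bU_b^m\ne\bC_b^\infty)\to0.
\]
For $j\le b$, sum \eqref{rec} over $a_{b+1},a_{b+2},\ldots$, apply (F1), and pass to the limit.
This gives
\[
ja_j\,\Pb(\bC_b^\infty=\ba)=\theta\,\Pb(\bC_b^\infty=\ba-\be_j)\qquad(\ba\in\mathbb{Z}_+^b).
\]
Hence $\Pb(\bC_b^\infty=\ba)$ is proportional to $\prod_{j=1}^b(\theta/j)^{a_j}/a_j!$, which is (F2).
\end{proof}

\end{document}
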